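\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{clm}{Claim}[section]
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof for the Asymptotic Order of the\\ Minimum Number of Graph-Saturating Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Chen and He recently found the order of magnitude of the least number of $H$-saturating edges in an $H$-free graph with one edge more than the Tur\'an graph, settling a conjecture of He, Ma, Ma and Ye. Their proof uses the graph removal lemma, the stability theorem and an analysis of exceptional vertices. We prove their theorem in full by a short greedy count, quoting only the theorems of Tur\'an and of Erd\H{o}s and Stone. The same count gives an explicit constant in the quadratic case and the exact value in the linear case.
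\begin{flushleft}
\textbf{Keywords:} Saturating edge; Tur\'an number; critical matching; supersaturation
\end{flushleft}
\textbf{AMS Classification:} 05C35\ \ 05C15

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $H$-free graph on $n$ vertices. Tur\'an \cite{Turan} proved that $\ex(n,K_{r+1})$ equals the size $t_r(n)$ of the balanced complete $r$-partite graph $T_r(n)$. A pair $xy$ of vertices of an $H$-free graph $G$ is an \emph{$H$-saturating edge} if $G+xy$ contains $H$. Such a pair is automatically a non-edge of $G$. We write $f_H(G)$ for the number of these pairs, and $f_H(n,s)$ for the least value of $f_H(G)$ over $H$-free graphs $G$ with $n$ vertices and $s$ edges.

A graph is \emph{edge-critical} if deleting some edge lowers its chromatic number. Two distinct edges $e_1,e_2$ of $H$ form an \emph{$r$-critical two-edge set} if $\chi(H-e_1-e_2)=r$ while $\chi(H-e_1),\chi(H-e_2)>r$. The set is an \emph{$r$-critical matching} if the two edges are disjoint, and an \emph{$r$-critical cherry} otherwise.

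Balogh and Liu \cite{BL} showed that $f_{K_4}(n,t_2(n)+1)=(2/33+o(1))n^2$. He, Ma, Ma and Ye \cite{HMMY} extended this result to larger cliques. They also conjectured that
$$f_H(n,t_r(n)+1)=\Theta(n^2)$$
whenever $\chi(H)=r+2$ and $H$ has an $r$-critical two-edge set, which is then necessarily a matching. Chen and He \cite{CH} confirmed the conjecture as part of the following classification. (Our $r$ is their $\chi$.)

\begin{theorem}[\cite{CH}]\label{main}
Fix an integer $r\ge2$, an edge-critical graph $R$ with $\chi(R)=r+1$, and a graph $H$ such that $\chi(H)>r$ and $\chi(H-e)>r$ for all $e\in E(H)$. The following hold for large $n$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $H$ has an $r$-critical two-edge set.
\begin{enumerate}[label=(\roman*)]
\item If some such set is a matching, then $f_H(n,\ex(n,R)+1)=\Theta(n^2)$.
\item If every such set is a cherry, then $f_H(n,\ex(n,R)+1)=\left(\frac2r+o(1)\right)n$.
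\end{enumerate}
\item Otherwise, $f_H(n,\ex(n,R)+1)=0$.
\end{enumerate}
\end{theorem}

The difficulty lies in the two lower bounds. In \cite{CH}, the problem is first encoded as a rainbow problem. The removal lemma, a theorem of Erd\H{o}s, Frankl and R\"odl, and the stability theorem then give a near-Tur\'an partition, whose exceptional vertices are treated in several configurations.

In this paper, we give a proof that needs no partition of $G$. We find one edge $uv$ that lies in many copies of a complete $r$-partite graph with an added edge, and read off both lower bounds from these copies. The edge is found by the method that Erd\H{o}s \cite{E69} and Bollob\'as and Nikiforov \cite{BN} used to find \emph{joints}, that is, many cliques through one edge. Nikiforov \cite{N} has already used joints to obtain complete $r$-partite graphs with an added edge. What we add is a count of such graphs in which the part containing $uv$ otherwise avoids a prescribed set. This is what yields the sharp constant $2/r$. The construction for the upper bounds and the division into cases are taken from \cite{CH}.

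\section{Some useful lemmas}

Throughout this section, $r\ge2$ and $h\ge2$ are fixed integers. The first lemma lists the only two results that we use without proof.

\begin{lem}[Tur\'an \cite{Turan}; Erd\H{o}s and Stone \cite{ESt}]\label{classical}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every $n$-vertex graph with at least $t_r(n)$ edges, other than $T_r(n)$, contains $K_{r+1}$.
\item If $F$ is a fixed graph with $\chi(F)=r+1$, then $\ex(n,F)=t_r(n)+o(n^2)$.
\end{enumerate}
\end{lem}

The second lemma is the standard counting form of a theorem of Erd\H{o}s \cite{E64} (see also \cite{ESi}), and we include the usual convexity proof. For an $r\times h$ matrix $(x_{ij})$, we always write $X_i$ for the set of entries in row $i$.

\begin{lem}\label{box}
Let $|U|=m$, and let $\mathcal F\subseteq U^r$ satisfy $|\mathcal F|\ge pm^r$, where $p>0$ is fixed. Then at least $(p^{h^r}-o(1))m^{rh}$ of the $r\times h$ matrices over $U$ have distinct entries and satisfy $X_1\times\cdots\times X_r\subseteq\mathcal F$.
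\end{lem}

\begin{proof}
Choose the entries independently and uniformly from $U$. For $0\le k\le r$, let $p_k$ be the probability that
$$X_1\times\cdots\times X_k\times\{x_{k+1,1}\}\times\cdots\times\{x_{r,1}\}\subseteq\mathcal F.$$
Let $q$ be the conditional probability of the event defining $p_{k-1}$, given all rows except row $k$. The event defining $p_k$ imposes on each of the $h$ entries of row $k$ the condition previously imposed on $x_{k,1}$. Hence $p_k=\mathbb E(q^h)\ge(\mathbb E q)^h=p_{k-1}^h$. As $p_0\ge p$, we get $p_r\ge p^{h^r}$. Finally, the probability that some two entries coincide is at most $(rh)^2/m$.
\end{proof}

Let $uv$ be an edge of a graph. A \emph{frame on $uv$} is an $r\times h$ matrix of distinct vertices, none equal to $u$ or $v$, such that any two of the sets
$$X_1\cup\{u,v\},\ X_2,\ \ldots,\ X_r$$
are completely joined to each other. The next lemma is the core of the proof. The passage to a subgraph of large minimum degree and the choice of $uv$ follow \cite{E69,BN}.

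\begin{lem}\label{frames}
Fix $0<\eps\le1/(4r^4)$ and put $\gamma=\frac12\eps^{rh^r}$. Let $n$ be large, and let $G$ be an $n$-vertex graph, other than $T_r(n)$, with $e(G)\ge t_r(n)$. Then $G$ has a subgraph $J$, of order $m$ say, and an edge $uv\in E(J)$ such that
\begin{enumerate}[label=(\alph*)]
\item $m^2\ge\eps n^2$ and $e(J)\ge t_r(m)+\eps(n^2-m^2)$;
\item for every set $S$ of at most $(1/r-3r\eps)m$ vertices, $J$ has at least $\gamma m^{rh}$ frames on $uv$ with $X_1\cap S=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The subgraph.} Choose $U\subseteq V(G)$ maximizing
$$\Phi(U)=e(G[U])-t_r(|U|)+\eps|U|^2,$$
and put $J=G[U]$ and $m=|U|$. Then $m^2\ge\Phi(U)\ge\Phi(V(G))\ge\eps n^2$, which gives (a). In particular, $m$ is large. Either $J=G$ or $e(J)>t_r(m)$, so $J$ contains an $(r+1)$-clique $K$ by Lemma \ref{classical}(a).

Let $x\in U$. Since $\Phi(U)\ge\Phi(U\setminus\{x\})$ and $t_r(m)-t_r(m-1)=m-\lceil m/r\rceil$, we have
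$$|U\setminus N_J(x)|\le\lceil m/r\rceil+2\eps m\le d,\qquad\text{where } d=\lfloor(1/r+3\eps)m\rfloor.$$
Enlarge $U\setminus N_J(x)$ to a set $D_x\subseteq U$ of size exactly $d$. Thus $x\in D_x$, and $x$ is adjacent to every vertex of $U\setminus D_x$.

\smallskip
\emph{The edge.} By inclusion--exclusion,
$$\sum_{\{x,y\}\in\binom K2}|D_x\cap D_y|\ge\sum_{x\in K}|D_x|-m=(r+1)d-m\ge\frac mr.$$
The first sum has $\binom{r+1}2\le r^2$ terms, so some edge $uv$ of $K$ satisfies $|D_u\cap D_v|\ge m/r^3$.

\smallskip
\emph{The frames.} Given $S$, choose $x_2,\ldots,x_r\in U$ in turn, taking $x_k$ outside $D_u$, $D_v$ and all $D_{x_j}$ with $2\le j<k$. At most $r$ sets are excluded, two of which are $D_u$ and $D_v$. So the number of choices at each step is at least
$$m-rd+m/r^3\ge(r^{-3}-3r\eps)m\ge\eps m.$$
Then choose $x_1\in U$ outside $S\cup\{u,v\}\cup D_{x_2}\cup\cdots\cup D_{x_r}$. The number of choices is at least
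$$m-(r-1)d-|S|-2\ge3\eps m-2\ge\eps m.$$
Let $\mathcal F$ be the set of all resulting tuples $(x_1,\ldots,x_r)$, so that $|\mathcal F|\ge\eps^rm^r$. Each tuple is a clique avoiding $u$ and $v$, in which $x_1\notin S$ and $x_2,\ldots,x_r$ are adjacent to both $u$ and $v$. Hence every matrix supplied by Lemma \ref{box} is a frame on $uv$ with $X_1\cap S=\varnothing$, and (b) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $n$ be large. We first note that $\ex(n,R)=t_r(n)$. This is a theorem of Simonovits \cite{Simo}, and it also follows from Lemma \ref{frames} with $h=v(R)$. Indeed, $T_r(n)$ is $R$-free, while every graph of order $n$ with more edges has a frame on some edge $uv$. Together with $u$ and $v$, this frame contains $R$, with $uv$ as a critical edge.

All upper bounds come from the graph $G_0$ obtained from $T_r(n)$ by adding an edge $u_0v_0$ inside a smallest part.

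\begin{clm}\label{upper}
The graph $G_0$ is $H$-free. If $xy$ is an $H$-saturating edge of $G_0$, then $H$ has an $r$-critical two-edge set, which is a matching when $xy$ is disjoint from $u_0v_0$.
\end{clm}

\begin{proof}
By the hypothesis on $H$, adding a single edge to $T_r(n)$ cannot create $H$. So $G_0$ is $H$-free, and a copy of $H$ in $G_0+xy$ uses both $u_0v_0$ and $xy$. The corresponding edges $e_1,e_2$ of $H$ satisfy $r\ge\chi(H-e_1-e_2)\ge\chi(H-e_1)-1\ge r$, and so form the required set.
\end{proof}

{\bf Case 1} $H$ has an $r$-critical two-edge set.

Let $\{e_1,e_2\}$ be such a set, taken to be a matching if possible. Let $P_1,\ldots,P_r$ be the classes of a proper $r$-coloring of $H-e_1-e_2$. Neither $H-e_1$ nor $H-e_2$ is $r$-colorable, so each of $e_1,e_2$ lies inside a class. Say $e_1\subseteq P_1$ and $e_2\subseteq P_\ell$, where possibly $\ell=1$.

Let $G$ be any $H$-free graph with $n$ vertices and $t_r(n)+1$ edges. Put $h=v(H)$, fix $0<\eps\le1/(4r^4)$, and take $J$, $m$ and $uv$ from Lemma \ref{frames}.

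\begin{clm}\label{embed}
Consider any frame on $uv$. If $\{e_1,e_2\}$ is a matching, then every pair inside $X_\ell$ is $H$-saturating. If it is a cherry, then $uw$ and $vw$ are $H$-saturating for every $w\in X_1$.
\end{clm}

\begin{proof}
Let $xy$ be one of the pairs named in the claim. It meets $uv$ in as many vertices as $e_2$ meets $e_1$, so we can map $e_1\cup e_2$ injectively with $e_1$ going to $uv$ and $e_2$ going to $xy$. For each $i$, send the remaining vertices of $P_i$ to distinct unused vertices of $X_i$. There is room, since $|X_i|=v(H)$. This embeds $H$ in $G+xy$.
\end{proof}

{\bf Subcase 1.1} $H$ has an $r$-critical matching.

By Lemma \ref{frames}(b) with $S=\varnothing$, the graph $J$ has at least $\gamma m^{rh}$ frames on $uv$. In each of them, the first two entries of row $\ell$ form an $H$-saturating edge, by Claim \ref{embed}. A given pair occupies these two positions in at most $2m^{rh-2}$ frames of $J$. Therefore
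\begin{equation}\label{quad}
f_H(G)\ge\frac{\gamma}{2}m^2\ge\frac{\gamma\eps}{2}n^2.
\end{equation}
Since $f_H(G_0)\le\binom n2$, conclusion (1)(i) follows.

\medskip
{\bf Subcase 1.2} $H$ has no $r$-critical matching.

Giving the common vertex of $e_1$ and $e_2$ a new color shows that $\chi(H)=r+1$. As $J$ is $H$-free, Lemmas \ref{frames}(a) and \ref{classical}(b) give
$$\eps(n^2-m^2)\le e(J)-t_r(m)=o(n^2),$$
so $m=(1-o(1))n$. Let $S$ be the set of vertices $w\notin\{u,v\}$ for which both $uw$ and $vw$ are $H$-saturating. By Claim \ref{embed}, every frame on $uv$ has $X_1\subseteq S$. Lemma \ref{frames}(b) therefore forces
\begin{equation}\label{lin}
|S|>\left(\frac1r-3r\eps\right)m=\left(\frac1r-3r\eps-o(1)\right)n.
\end{equation}
Since $f_H(G)\ge2|S|$ and $\eps$ may be arbitrarily small, $f_H(G)\ge(2/r-o(1))n$.

On the other hand, Claim \ref{upper} shows that every $H$-saturating edge of $G_0$ is a non-edge at $u_0$ or $v_0$. Hence $f_H(G_0)\le2\lfloor n/r\rfloor-4$, and conclusion (1)(ii) follows.

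\medskip
{\bf Case 2} $H$ has no $r$-critical two-edge set.

Here Claim \ref{upper} gives $f_H(G_0)=0$, which is conclusion (2). Theorem \ref{main} is proved. \qed

\section{Concluding remarks}

In the quadratic case, the constant is explicit. Taking $\eps=1/(4r^4)$ in (\ref{quad}) gives, for large $n$,
$$f_H(n,\ex(n,R)+1)\ge\frac14\,(4r^4)^{-r\,v(H)^r-1}\,n^2.$$
We have not tried to optimize this bound.

In the linear case, a second application of Lemma \ref{frames} gives the exact answer. Chen and He announce in \cite{CH} that a sequel finds this exact value, as well as the leading coefficient in the quadratic case. We have not seen the sequel and claim no priority for the following statement.

\begin{theorem}
In case (1)(ii) of Theorem \ref{main}, for large $n$,
$$f_H(n,\ex(n,R)+1)=2\lfloor n/r\rfloor-4,$$
and $G_0$ is the only extremal graph up to isomorphism.
\end{theorem}

\begin{proof}
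Let $G$ be extremal, so that $f_H(G)\le f_H(G_0)\le2\lfloor n/r\rfloor-4$. Take $uv$ as in Subcase 1.2, with $\eps=1/(4r^4)$.

Suppose that $G-uv$ is not $T_r(n)$. The proof of (\ref{lin}) used only that the graph is $H$-free and satisfies the hypotheses of Lemma \ref{frames}. So it also applies to $G-uv$, and gives an edge $u'v'\ne uv$ with the same property. As $G$ is $H$-free, every $H$-saturating edge of $G-uv$ is one of $G$. Thus each of $u,v,u',v'$ lies in at least $(1/r-3r\eps-o(1))n$ saturating edges of $G$. At least three of these vertices are distinct, and $9r\eps<1/r$, so
$$f_H(G)\ge\left(\frac3r-9r\eps-o(1)\right)n-3>\frac{2n}r,$$
a contradiction.

Hence $G$ is $T_r(n)$ with $uv$ added inside some part $A$. Every vertex of $A\setminus\{u,v\}$ lies in the first row of a frame on $uv$, so $f_H(G)\ge2|A|-4$ by Claim \ref{embed}. It follows that $|A|=\lfloor n/r\rfloor$ and $f_H(G)=2\lfloor n/r\rfloor-4$.
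\end{proof}

\section{Declaration of AI use}

This paper, including its proofs, was written by an AI system. It has not been independently refereed.

\end{document}
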